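\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Homeo}{\operatorname{Homeo}_+}
\newcommand{\PSL}{\operatorname{PSL}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}

\begin{document}

\title[Direct products and obstruction spectra]{Direct products and obstruction spectra of circularly-orderable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the direct product of two countable groups is circularly-orderable, in terms of invariants of the separate factors. The finitely generated subgroups with no nontrivial left-orderable quotient play the role that torsion plays for abelian groups. It follows that a group is left-orderable if and only if all of its finite direct powers are circularly-orderable, and that the square suffices when the abelianization is torsion-free. We also answer the questions of Bell, Clay and Ghaswala on the obstruction spectrum. We express the spectrum of a rational homology $3$-sphere through its cyclic covers, and we show that every set of integers greater than one that is closed under taking multiples is the spectrum of a torsion-free group.
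\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{left-orderable} if it carries a total order that is invariant under left multiplication, and \emph{circularly-orderable} if it carries a cyclic order with the same invariance. For a countable group these properties amount to embedding in $\Homeo(\RR)$ and in $\Homeo(S^1)$. The first is preserved by direct products. The second is not, as $\ZZ/2\ZZ\times\ZZ/2\ZZ$ shows.

Bell, Clay and Ghaswala \cite{BCG} turned this failure into a test. They proved that $G$ is left-orderable exactly when every product $G\times\ZZ/n\ZZ$ is circularly-orderable, and they introduced the \emph{obstruction spectrum}
\[
\Ob(G)=\{n\in\NN_{>1}\mid G\times\ZZ/n\ZZ\text{ is not circularly-orderable}\}
\]
of a circularly-orderable group. They asked what this set detects in a torsion-free group, what it means for a $3$-manifold, and which sets occur. Clay and Ghaswala \cite{CG} then described $\Ob(G)$ cohomologically. They also treated products in which one factor has a bi-invariant circular ordering, and powers of amenable groups. They observed that the spectra of two groups do not decide whether their product is circularly-orderable, and they left the general product problem open.

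We solve that problem here. Call a group an \emph{obstruction} if it is nontrivial, finitely generated, and has no nontrivial left-orderable quotient. For an action $\rho:G\to\Homeo(S^1)$, not necessarily faithful, put
\[
\Ord(\rho)=\{\,|\rho(A)| \;:\; A\le G\text{ is an obstruction and $\rho(A)$ is finite}\,\}.
\]
We regard a homomorphism to $S^1$ as an action by rotations.

\begin{theorem}\label{main}
Let $G$ and $H$ be countable groups. Then $G\times H$ is circularly-orderable if and only if, after possibly exchanging $G$ and $H$, there are an action $\rho:G\to\Homeo(S^1)$ and a homomorphism $\psi:H\to S^1$ with commuting images such that $\Ord(\rho)$ and $\Ord(\psi)$ are disjoint subsets of $\NN_{>1}$.
\end{theorem}

The two actions interact only through the closure of $\psi(H)$, so the theorem compares two invariants, one computed from each factor (Corollary \ref{separate}). Taking $H$ to be cyclic shows what the spectrum detects: obstructions that are forced to act as torsion (Corollary \ref{detects}). The same argument gives a criterion for left-orderability that involves no group other than $G$.

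\begin{theorem}\label{powers}
A group $G$ is left-orderable if and only if $G^k$ is circularly-orderable for all $k\geq1$. If the abelianization of $G$ is torsion-free, then $G$ is left-orderable if and only if $G\times G$ is circularly-orderable.
\end{theorem}

No fixed $k$ works in general, even for torsion-free $3$-manifold groups (Example \ref{sharp}).

The interest of these questions comes largely from the L-space conjecture \cite{BGW}, which predicts which $3$-manifold groups are left-orderable. Many known left orderings of such groups are obtained from actions on the circle. For a rational homology sphere $M$ and a character $\chi:H_1(M;\ZZ)\to\QQ/\ZZ$, let $M_\chi$ be the associated cyclic cover. Throughout, the trivial group counts as left-orderable.

\begin{theorem}\label{covers}
Let $M$ be a rational homology $3$-sphere whose fundamental group is circularly-orderable, and let $n\ge2$. Then $n\notin\Ob(\pi_1(M))$ if and only if $\pi_1(M_{n\chi})$ is left-orderable for some character $\chi$. If $H_1(M;\ZZ)$ is cyclic of order $p$, then $n\in\Ob(\pi_1(M))$ if and only if the cyclic cover of degree $p/\gcd(n,p)$ has non-left-orderable fundamental group.
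\end{theorem}

This refines the theorem of Ba and Clay \cite{BaC} that relates circular-orderability to cyclic covers, and the criterion for rational homology spheres in \cite{CG}. Applied to surgeries on the trefoil, it answers the closing question of \cite{BCG}. The spectra realized there by torsion-free groups were $4\NN$ and the unions of sets $p\NN$ with $p$ prime.

\begin{theorem}\label{realization}
For every $S\subset\NN_{>1}$ there is a countable torsion-free circularly-orderable group with obstruction spectrum $\bigcup_{m\in S}m\NN$. The spectra of the circularly-orderable fundamental groups of closed orientable $3$-manifolds are exactly the finite unions of this form.
\end{theorem}

These results settle the questions about products and spectra, but not the problem that motivated them. We prove no new case of the L-space conjecture, and Theorem \ref{covers} only reduces the computation of a spectrum to the left-orderability of finitely many covers.

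Several of our tools are standard. The analysis of commuting actions in Proposition \ref{rotations} follows the treatment of centralizers in \cite{Ghys}. The use of torsion Euler classes comes from \cite{CD03,BaC}, and the use of representations into the universal cover of $\PSL(2,\RR)$ from \cite{BGW,Hu,CD18}. Obstructions appear, without the name, in a theorem of Morris included in \cite{BCG}. The main new step is Proposition \ref{fibre}, which shows that obstructions are closed under fibre products over finite groups.

\subsection{Organization.}
Section \ref{background} collects what we need about orderings and one-dimensional dynamics. Theorems \ref{main} and \ref{powers} are proved in Section \ref{products}. Section \ref{spectra} turns to obstruction spectra and contains the proofs of Theorems \ref{covers} and \ref{realization}.

\section{Background}\label{background}

\subsection{Orderings}
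We refer to \cite{Calegari,BCG} for the definitions and for the following facts.
\begin{enumerate}
\item[(O1)] A countable group is left-orderable if and only if it embeds in $\Homeo(\RR)$, and circularly-orderable if and only if it embeds in $\Homeo(S^1)$.
\item[(O2)] A group with a left-orderable normal subgroup and a circularly-orderable quotient is circularly-orderable.
\item[(O3)] A circular ordering of $G$ has an Euler class in $H^2(G;\ZZ)$, which is natural under restriction to subgroups. If it vanishes, then $G$ is left-orderable.
\end{enumerate}
Circular-orderability can be checked on finitely generated subgroups \cite[Lemma 2.14]{Clay}, so the countability assumption in Theorem \ref{main} is harmless.

The Burns--Hale theorem \cite{BH} says that a group is left-orderable if and only if it contains no obstruction. Note that an obstruction has finite abelianization, that its nontrivial quotients are obstructions, and that every nontrivial finite group is an obstruction. Combining Burns--Hale with (O1) and (O2) gives the form of circular-orderability that we will use.

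\begin{lemma}\label{criterion}
The kernel of an action $\rho$ on $S^1$ is left-orderable if and only if $1\notin\Ord(\rho)$. A countable group is circularly-orderable if and only if it has such an action. \qed
\end{lemma}

\subsection{Dynamics}
All actions preserve orientation. An action is \emph{minimal} if every orbit is dense. The following facts can be found in \cite{Ghys} and \cite[Chapter 2]{Navas}.
\begin{enumerate}
\item[(D1)] An action on $S^1$ with no finite orbit has a unique nonempty minimal closed invariant set. Collapsing the closures of the complementary intervals yields a minimal action on a circle.
\item[(D2)] An action of a finitely generated group on $\RR$ with no global fixed point either has a closed discrete orbit, or has a unique nonempty minimal closed invariant set. In the second case, collapsing as above yields a minimal action on a line.
\item[(D3)] If an action on $S^1$ preserves a probability measure, then the rotation number is a homomorphism, and its kernel fixes the support of the measure pointwise.
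\item[(D4)] (H\"older) A subgroup of $\Homeo(S^1)$ that acts freely is abelian. A subgroup of $\Homeo(\RR)$ that acts freely has an embedding $\tau$ into $\RR$ such that $\tau(g)>0$ exactly when $g(x)>x$ for all $x$.
\item[(D5)] A finite subgroup of $\Homeo(S^1)$ is cyclic and conjugate to a group of rotations.
\end{enumerate}

\section{Circularly ordering direct products}\label{products}

\subsection{Preliminary results}
Two commuting subgroups of order $m$ cannot meet trivially in a circularly-orderable group unless $m=1$. The next proposition is what allows us to say something similar about obstructions, which may be torsion-free.

\begin{proposition}\label{fibre}
Let $A$ and $B$ be obstructions, and let $\alpha:A\to C$ and $\beta:B\to C$ be surjections onto a finite group. Then $P=\{(a,b)\in A\times B\mid\alpha(a)=\beta(b)\}$ is an obstruction.
\end{proposition}

\begin{proof}
Regard $A_0=\ker\alpha$ and $B_0=\ker\beta$ as commuting normal subgroups of $P$. Their product has finite index, and $P/B_0\cong A$ and $P/A_0\cong B$. The groups $A_0$, $B_0$ and $P$ are finitely generated, and $P$ is nontrivial.

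A homomorphism $A_0\to\RR$ that is invariant under conjugation by $P$ is invariant under conjugation by $A$. By transfer it comes from $H^1(A;\RR)$, which is zero. The same holds for $B_0$, so
\begin{equation}\label{invariant}
\Hom(A_0,\RR)^P=\Hom(B_0,\RR)^P=0 .
\end{equation}
In particular $\Hom(P,\RR)=0$.

Suppose that $P$ has a nontrivial left-orderable quotient. Then $P$ acts on $\RR$ with no global fixed point. A closed discrete orbit would give a surjection $P\to\ZZ$, so by (D2) we may take the action to be minimal. The set of points fixed by $A_0$ is closed and $P$-invariant. It is not all of $\RR$, since then the action would factor through the obstruction $B$. So $A_0$ has no global fixed point, and likewise $B_0$ has none.

We claim that one of the groups $A_0,B_0$, call it $N$, has a nonzero homomorphism $\tau:N\to\RR$ such that
\begin{equation}\label{sign}
\tau(g)>0\quad\Longleftrightarrow\quad g(x)>x\text{ for all }x\in\RR .
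\end{equation}
If $A_0$ has a closed discrete orbit, take $N=A_0$, and let $\tau(g)$ be the amount by which $g$ shifts that orbit. Otherwise $A_0$ has a unique minimal set. This set is $P$-invariant, so it is $\RR$. The fixed set of any element of $B_0$ is closed and $A_0$-invariant, so the image of $B_0$ acts freely. In this case take $N=B_0$ and use (D4).

The group $A_0\times B_0$ acts trivially on $\Hom(N,\RR)$, so $\tau$ has finitely many conjugates under $P$. Each of them satisfies \eqref{sign}. Their sum is therefore nonzero and $P$-invariant, which contradicts \eqref{invariant}.
\end{proof}

\begin{lemma}\label{kernel}
Let $\rho:G\to\Homeo(S^1)$ and $\psi:H\to S^1$ have commuting images. The action $(g,h)\mapsto\rho(g)\psi(h)$ of $G\times H$ has left-orderable kernel if and only if $\Ord(\rho)$ and $\Ord(\psi)$ are disjoint subsets of $\NN_{>1}$.
\end{lemma}

\begin{proof}
Suppose that the kernel contains an obstruction $D$, with projections $A\le G$ and $B\le H$. Then $\rho(A)=\psi(B)$. This group is an abelian quotient of $D$, so it has finite order $m$. If $A$ and $B$ are both nontrivial, then both are obstructions and $m\in\Ord(\rho)\cap\Ord(\psi)$. If one of them is trivial, then the other is an obstruction and $m=1$ belongs to one of the two sets.

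Conversely, if $1$ belongs to either set, then the kernel contains an obstruction. Suppose that $m$ belongs to both, and choose obstructions $A\le G$ and $B\le H$ with $|\rho(A)|=|\psi(B)|=m$. The two images generate a finite group, which is cyclic by (D5). So they are the same cyclic group. By Proposition \ref{fibre}, the group $\{(a,b)\in A\times B\mid\rho(a)=\psi(b)^{-1}\}$ is an obstruction, and it lies in the kernel.
\end{proof}

\begin{proposition}\label{rotations}
If a countable group $\Gamma=G_1\times\dots\times G_k$ is circularly-orderable, then it has an action on $S^1$ with left-orderable kernel in which at least $k-1$ of the factors act by rotations.
\end{proposition}

\begin{proof}
Start with a faithful action. If it preserves a probability measure, then by (D3) the rotation number is a homomorphism $\Gamma\to S^1$ whose kernel has a global fixed point. That kernel embeds in $\Homeo(\RR)$, and we are done.

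Otherwise there is no finite orbit. Let $\rho$ be the minimal action given by (D1). Its kernel fixes the original minimal set pointwise, so it is left-orderable. A probability measure invariant under $\rho$ would have no atoms, and so would pull back to an invariant measure for the original action. Hence there is none, and $\rho(\Gamma)$ is neither finite nor abelian.

We first show that every normal subgroup $N$ of $\Gamma$ either acts minimally or has finite image under $\rho$. If $N$ has no finite orbit, then its unique minimal set is $\Gamma$-invariant and so equals $S^1$. If $N$ has a finite orbit, then the rotation number is a homomorphism on $N$ with finite image. Its kernel is normal in $\Gamma$ and has a global fixed point, so by minimality it acts trivially.

Since $\rho(\Gamma)$ is infinite, some factor acts minimally, say $G_1$. Let $H$ be the product of the others. The fixed set of any element of $H$ is closed and $G_1$-invariant, so $\rho(H)$ acts freely and is abelian by (D4). If $H$ also acted minimally, the same reasoning would make $\rho(G_1)$ abelian, and then $\rho(\Gamma)$ would be abelian. So $\rho(H)$ is finite. By (D5) it consists of rotations after a conjugation.
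\end{proof}

\subsection{The main theorem.}

\begin{proof}[Proof of Theorem \ref{main}]
If $\rho$ and $\psi$ exist, then $G\times H$ is circularly-orderable by Lemmas \ref{kernel} and \ref{criterion}. Conversely, if $G\times H$ is circularly-orderable, then Proposition \ref{rotations} provides an action with left-orderable kernel in which one factor acts by rotations. Lemma \ref{kernel} applies to its restrictions to the two factors.
\end{proof}

To separate the factors, let $Z_n\le S^1$ be the subgroup of order $n$ and put $Z_\infty=S^1$. For $n\in\NN\cup\{\infty\}$ define two families of subsets of $\NN_{>1}$:
\begin{align*}
\mathcal A_n(G)&=\{\Ord(\rho)\mid \rho:G\to\Homeo(S^1)\text{ commutes with }Z_n,\ 1\notin\Ord(\rho)\},\\
\mathcal R_n(G)&=\{\Ord(\psi)\mid \psi:G\to Z_n,\ 1\notin\Ord(\psi)\}.
\end{align*}
An action that commutes with a group of rotations commutes with its closure, which is some $Z_n$. Theorem \ref{main} can therefore be restated as follows.

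\begin{corollary}\label{separate}
Let $G$ and $H$ be countable. Then $G\times H$ is circularly-orderable if and only if, for some $n\in\NN\cup\{\infty\}$, a member of $\mathcal A_n(G)$ is disjoint from a member of $\mathcal R_n(H)$, or the same holds with $G$ and $H$ exchanged. \qed
\end{corollary}

\begin{corollary}\label{detects}
Let $G$ be countable and circularly-orderable, and let $n\geq2$. Then $n\in\Ob(G)$ if and only if every action of $G$ that commutes with $Z_n$ maps some obstruction in $G$ onto a group of order dividing $n$.
\end{corollary}

\begin{proof}
If $\psi:\ZZ/n\ZZ\to S^1$ is injective, then $\Ord(\psi)$ is the set of divisors of $n$ other than $1$. By Lemma \ref{criterion} and (D5), the group $G\times\ZZ/n\ZZ$ is circularly-orderable exactly when it has an action with left-orderable kernel in which $\ZZ/n\ZZ$ acts by such a $\psi$. Now apply Lemma \ref{kernel}.
\end{proof}

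\subsection{Direct powers.}

\begin{proposition}\label{bound}
Let $A$ be an obstruction whose abelianization has exponent $e$. If $A^k$ is circularly-orderable, then $k$ is at most the number of positive divisors of $e$.
\end{proposition}

\begin{proof}
By Proposition \ref{rotations} there is an action of $A^k$ with left-orderable kernel in which $k-1$ of the factors act through homomorphisms $\psi_i:A\to S^1$. The order of $\psi_i(A)$ divides $e$ and belongs to $\Ord(\psi_i)$. These orders differ from $1$ by Lemma \ref{criterion}, and they are pairwise distinct by Lemma \ref{kernel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
Powers of a left-orderable group are left-orderable, hence circularly-orderable. Suppose that $G$ is not left-orderable, and choose an obstruction $A\le G$. By Proposition \ref{bound} some power of $A$ is not circularly-orderable, so neither is the same power of $G$.

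Suppose in addition that $G/[G,G]$ is torsion-free. Since $A$ has finite abelianization, it lies in $[G,G]$. Hence $A\le[G_0,G_0]$ for some finitely generated $G_0\le G$, and every homomorphism $\psi:G_0\to S^1$ has $1\in\Ord(\psi)$. By Theorem \ref{main}, the subgroup $G_0\times G_0$ of $G\times G$ is not circularly-orderable.
\end{proof}

\section{The obstruction spectrum of a 3-manifold group}\label{spectra}

\subsection{Cyclic covers.}
In the absence of rational homology in degree two, rotations suffice for every factor. The next lemma is a form of \cite[Theorem 2.6]{BaC}.

\begin{lemma}\label{torsionclass}
A group $\Gamma$ with $H_2(\Gamma;\QQ)=0$ is circularly-orderable if and only if some homomorphism $\Gamma\to\QQ/\ZZ$ has left-orderable kernel.
\end{lemma}

\begin{proof}
One direction is (O2). For the other, $H^2(\Gamma;\QQ)=0$, so the Bockstein map $\Hom(\Gamma,\QQ/\ZZ)\to H^2(\Gamma;\ZZ)$ is onto. The Euler class of a circular ordering is thus the image of some homomorphism $\Psi$. It restricts to zero on $\ker\Psi$, which is then left-orderable by (O3).
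\end{proof}

\begin{proof}[Proof of Theorem \ref{covers}]
Put $G=\pi_1(M)$. The map $H_2(M;\QQ)\to H_2(G;\QQ)$ is onto, so $H_2(G\times\ZZ/n\ZZ;\QQ)=0$. Write a homomorphism $G\times\ZZ/n\ZZ\to\QQ/\ZZ$ as $\Psi(g,k)=\chi(g)+\iota(k)$. If $\iota$ is not injective, then $\ker\Psi$ has torsion. If $\iota$ is injective, then projection to $G$ identifies $\ker\Psi$ with
\[
\chi^{-1}\bigl(\tfrac1n\ZZ/\ZZ\bigr)=\ker(n\chi)=\pi_1(M_{n\chi}).
\]
The first assertion now follows from Lemma \ref{torsionclass}.

If $H_1(M;\ZZ)$ is cyclic of order $p$, then the characters $n\chi$ form a cyclic group of order $p/\gcd(n,p)$. The kernel of a generator is contained in the kernels of all the others, which gives the second assertion.
\end{proof}

\begin{corollary}\label{finiteunion}
Let $M$ be as in Theorem \ref{covers}, and let $e$ be the exponent of $H_1(M;\ZZ)$. Then $\Ob(\pi_1(M))$ is the union of the sets $m\NN$ over those divisors $m$ of $e$ that belong to it.
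\end{corollary}

\begin{proof}
The group of characters $n\chi$ depends only on $\gcd(n,e)$. If $\gcd(n,e)=1$ it contains every character, and then $n\notin\Ob(\pi_1(M))$ by Lemma \ref{torsionclass}.
\end{proof}

\begin{remark}
The L-space conjecture holds for graph manifolds \cite{BC,HRRW}. So if $M$ is an irreducible graph manifold with infinite fundamental group, Theorem \ref{covers} says that $n\in\Ob(\pi_1(M))$ if and only if all of the covers $M_{n\chi}$ are L-spaces.

For any $M$ as in that theorem, if $|H_1(M;\ZZ)|$ is a prime $p$ and $\pi_1(M)$ is not left-orderable, then the spectrum is $p\NN$. This computes the spectra of the pretzel knot surgeries considered in \cite[Section 3]{BCG} whenever the numerator of the slope is prime.
\end{remark}

\subsection{Surgeries on the trefoil.}
Write the trefoil group as $T=\langle a,b\mid a^2=b^3\rangle$. Put $h=a^2$, which is central, and take the meridian $\mu=b^{-1}a$ and the longitude $\lambda=h\mu^{-6}$. The abelianization $\phi:T\to\ZZ$ has $\phi(\mu)=1$ and $\phi(h)=6$.

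For $m\ge3$, let $M_m$ be the manifold obtained by filling along
\[
r=\mu^m\lambda^{m-1}=\mu^{6-5m}h^{m-1},
\]
and let $G_m=\pi_1(M_m)$. Then $H_1(M_m;\ZZ)\cong\ZZ/m\ZZ$. The manifold $M_m$ is Seifert fibred over the hyperbolic orbifold $S^2(2,3,5m-6)$ \cite{Moser}. Hence $G_m$ is torsion-free and every finite cover of $M_m$ is irreducible.

The next lemma also follows from \cite{BRW,BGW}, but it has a short direct proof.

\begin{lemma}\label{notLO}
The group $G_m$ is an obstruction.
\end{lemma}

\begin{proof}
We have $T/\langle h\rangle\cong\PSL(2,\ZZ)$, and the image of $\mu$ generates the stabilizer of a cusp. The principal congruence subgroup of level $5$ is the fundamental group of a sphere with twelve punctures, each of which covers the cusp with degree $5$. So some product of twelve conjugates of $\mu^5$ in $T$ is a power of $h$. Applying $\phi$ shows that this power is $h^{10}$. Thus a product of twelve conjugates of $u=\mu^5h^{-1}$ equals $h^{-2}$.

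In $G_m$ we have $\mu^{5m-6}=h^{m-1}$. Hence $u^{m-1}=\mu$, and so $u^{(m-1)(5m-6)}=h^{m-1}$. Every conjugate of $u$ therefore has a positive power equal to $h^{m-1}$.

In a left-ordered quotient of $G_m$, it follows that all conjugates of $u$ have the same sign as $h$. So does their product $h^{-2}$, which forces $h=1$. Then $a^2=b^3=1$, and the quotient is trivial.
\end{proof}

\begin{lemma}\label{LOcovers}
For every divisor $d>1$ of $m$, the $d$-fold cyclic cover of $M_m$ has left-orderable fundamental group.
\end{lemma}

\begin{proof}
Let $\widetilde{\PSL}(2,\RR)$ act on $\RR$ in the usual way, with its centre generated by the unit translation $z$. A rotation of the hyperbolic plane through the angle $2\pi t$ has a natural lift, which is conjugate to the translation by $t$.

For $0<\theta<1/6$ there is a hyperbolic triangle with angles $\pi/2$, $\pi/3$ and $\pi\theta$. Let $x,y,w$ be the natural lifts of the rotations about its vertices through twice these angles. If the triangle is suitably oriented, the product of the three rotations is the identity, so $xyw$ is central. Shrinking the triangle continuously to a point makes the angle sum tend to $\pi$, and so $xyw=z$ (compare \cite{Milnor}). Also $x^2=y^3=z$, so $w=y^{-1}x$. Thus $a\mapsto x$, $b\mapsto y$ defines a homomorphism $\rho_\theta$ on $T$ with $\rho_\theta(h)=z$ and $\rho_\theta(\mu)=w$.

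Put $i=\lfloor d/2\rfloor$ and $j=mi/d$. Then $j$ is an integer with $m/3\le j\le m/2$, and hence $m/6<j<m-1$. It follows that
\[
\theta=\frac{m-1-j}{5m-6}
\]
lies in $(0,1/6)$. For this value of $\theta$ we have $\rho_\theta(r)=z^j$.

On the subgroup $T_d=\phi^{-1}(d\ZZ)$ define a homomorphism by
\[
\rho'(g)=\rho_\theta(g)\,z^{-i\phi(g)/d}.
\]
Every $T$-conjugate of $r$ lies in $T_d$ and is sent to $z^{j-im/d}=1$. So $\rho'$ descends to the image of $T_d$ in $G_m$, which is the fundamental group of the $d$-fold cyclic cover. It is nontrivial, because $\rho'(\mu^d)$ is conjugate to the translation by $d\theta-i$, and $d\theta<d/6<i$.

By \cite[Theorem 1.1]{BRW}, the fundamental group of a closed orientable irreducible $3$-manifold is left-orderable as soon as it has a nontrivial homomorphism to a left-orderable group. This completes the proof.
\end{proof}

\begin{proposition}\label{trefoil}
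For $m\geq3$, the group $G_m$ is circularly-orderable and $\Ob(G_m)=m\NN$.
\end{proposition}

\begin{proof}
Circular-orderability follows from Lemma \ref{LOcovers} and (O2). By Lemmas \ref{notLO} and \ref{LOcovers}, the cover of degree $m/\gcd(n,m)$ has non-left-orderable fundamental group exactly when $m$ divides $n$. Now apply Theorem \ref{covers}.
\end{proof}

\begin{example}\label{sharp}
The groups $G_m$ also illustrate Section \ref{products}. By Lemma \ref{LOcovers}, every obstruction in $G_m$ surjects onto $H_1(M_m;\ZZ)$. So a character $\chi$ of order $d$ has $\Ord(\chi)=\{d\}$. Lemmas \ref{kernel} and \ref{torsionclass} now show that $G_m\times G_{m'}$ is circularly-orderable unless $m$ and $m'$ are the same prime, in which case it is not.

Next let $m=p^k\geq3$ with $p$ prime. We claim that $G_m^k$ is circularly-orderable and $G_m^{k+1}$ is not.

Choose characters $\chi_i$ of order $p^i$ for $1\le i\le k$, and let $\Psi$ be their sum on $G_m^k$. Suppose that $\ker\Psi$ contains an obstruction $D$, and let $i$ be the last coordinate in which $D$ projects nontrivially. Then $\chi_i$ has order $p^i$ on $D$, while the sum of the other $\chi_l$ has order dividing $p^{i-1}$ on $D$. This is impossible, so $\ker\Psi$ is left-orderable.

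On the other hand, among any $k+1$ characters of $G_m$, either one is trivial or two have the same order. By Lemma \ref{kernel}, no character of $G_m^{k+1}$ has left-orderable kernel. The claim follows from Lemma \ref{torsionclass}.
\end{example}

\subsection{The structure of obstruction spectra.}
The trefoil family omits $m=2$. Groups with spectrum $p\NN$ are constructed in \cite{BCG}, and for $p=2$ there is the following small example.

\begin{example}\label{two}
Let $N=\ZZ^4$ have basis $x_1,x_2,y_1,y_2$. For $\{i,j\}=\{1,2\}$, define an involution $\sigma_i$ of $N$ by
\[
x_i\mapsto x_i,\qquad x_j\mapsto-x_j,\qquad y_i\mapsto-y_i,\qquad y_j\mapsto y_j+x_j .
\]
Let $E_i$ be the index two extension of $N$ by an element $t_i$ that acts as $\sigma_i$ and satisfies $t_i^2=x_i$. For $v\in N$, the element $(vt_i)^2=v+\sigma_i(v)+x_i$ has odd $x_i$-coordinate. So $E_i$ is torsion-free, and therefore so is $G_2=E_1*_NE_2$.

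The quotient $G_2/N$ is infinite dihedral. Hence $G_2$ is solvable, and it has the left-orderable subgroup $N\rtimes\langle t_1t_2\rangle$ of index two. For odd $n$, the group $G_2\times\ZZ/n\ZZ$ is an extension of this subgroup by a cyclic group, so it is circularly-orderable.

In the abelianization of $G_2$ we have $x_1=x_2=0$ and $2y_i=2t_i=0$. A nontrivial finitely generated amenable left-orderable group surjects onto $\ZZ$ \cite{Morris}, so $G_2$ is an obstruction.

Suppose that $G_2\times\ZZ/2\ZZ$ acted faithfully on $S^1$. Being amenable, it would preserve a probability measure, and by (D3) it would have a homomorphism to $S^1$ with left-orderable kernel. That homomorphism takes values in $Z_2$ and is nontrivial on the second factor, so its kernel is isomorphic to $G_2$. This contradiction shows that $\Ob(G_2)=2\NN$.
\end{example}

\begin{proof}[Proof of Theorem \ref{realization}]
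A free product of circularly-orderable groups is circularly-orderable \cite{BS}, and its spectrum is the union of the spectra of the factors \cite[Section 4.2]{BCG}. By Proposition \ref{trefoil} and Example \ref{two}, the free product of $\ZZ$ with the groups $G_m$ for $m\in S$ proves the first assertion.

If $S$ is finite, the same spectrum is realized by the connected sum of $S^1\times S^2$, the manifolds $M_m$ for $m\in S\setminus\{2\}$, and a copy of $\RR P^3$ if $2\in S$.

Conversely, let $M$ be a closed orientable $3$-manifold with circularly-orderable fundamental group. Its spectrum is the union of the spectra of its finitely many prime summands. A prime summand with positive first Betti number has left-orderable fundamental group \cite{BRW}, and so contributes nothing. Every other summand is a rational homology sphere, and contributes a finite union of sets $m\NN$ by Corollary \ref{finiteunion}.
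\end{proof}

The manifolds used to realize a general finite union are reducible, and our torsion-free group with spectrum $2\NN$ is not a $3$-manifold group. This leaves a natural problem.

\begin{question}
Which finite unions of sets $m\NN$ are spectra of closed hyperbolic $3$-manifolds? Is $2\NN$ the spectrum of any closed aspherical $3$-manifold?
\end{question}

\end{document}
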